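\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mM}{\mathcal M}
\newcommand{\mB}{\mathcal B}
\newcommand{\mP}{\mathcal P}
\newcommand{\on}{\operatorname}

\title[Julia sets and finite equational systems]{Julia sets as universal solutions of finite equational systems: a conjecture of Leinster}
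\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004 Leinster introduced a theory of self-similarity in which compact metrizable spaces arise as universal solutions of systems of gluing equations. He conjectured that the Julia set of every rational map is \emph{finitely realizable}, that is, arises from a system with finitely many equations.

We disprove this conjecture and find the point at which it breaks down. It holds for all geometrically finite maps, that is, whenever the postcritical set has finitely many accumulation points. It fails for some semi-hyperbolic maps for which these accumulation points form a single convergent sequence. It also fails for quadratic polynomials, and the counterexamples accumulate at every point of the boundary of the Mandelbrot set. Both negative results come from families of continuum many pairwise nonhomeomorphic Julia sets.
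\end{abstract}

\maketitle

\section{Introduction}

A self-similar set in the sense of Hutchinson \cite{Hu} is determined by finitely many contractions of an ambient space. Freyd noticed that the interval can be described without any ambient space: it is made of two copies of itself glued end to end, and it is universal with this property. Leinster \cite{L1,L2,L3} turned this remark into a general theory. An \emph{equational system} expresses each member of a family of unknown spaces as a gluing of finitely many members of the family. A space is \emph{realizable} if it occurs in the universal solution of such a system. It is \emph{finitely realizable} (in \cite{L1}, \emph{finitely self-similar}) if the system can be chosen finite. Precise definitions are given in Section \ref{ss:eq}. The first of these notions is completely understood.

\begin{theorem}[\cite{L2,L3}]
A topological space is realizable if and only if it is compact and metrizable.
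\end{theorem}

The second notion is much more restrictive. It covers cubes, simplices, the Cantor set and the Sierpi\'nski gasket. One of the two examples which motivate the definitions in \cite{L3} is the Julia set of $z\mapsto(2z/(1+z^2))^2$, for which a system of four equations is derived informally. It led to the following conjecture, stated as \cite[Conjecture 2]{L1} and again in \cite[Section 2]{L3}.

\begin{conjecture}[Leinster]\label{conj}
The Julia set $J(f)$ of every complex rational map $f$ is finitely realizable.
\end{conjecture}

Throughout, rational maps have degree at least $2$. The \emph{postcritical set} $P_f$ is the closure of the union of the forward orbits of the critical values. We write $P_f'$ for the set of its accumulation points, and $P_f''=(P_f')'$. The map $f$ is called
\begin{itemize}
\item \emph{subhyperbolic}, if every critical orbit is finite or converges to an attracting cycle;
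\item \emph{geometrically finite}, if $P_f'$ is finite, that is, $P_f''=\emptyset$;
\item \emph{semi-hyperbolic}, if it has no parabolic cycle and no recurrent critical point in $J(f)$.
\end{itemize}

To our knowledge, Conjecture \ref{conj} has been neither refuted nor proved for a general class of maps, but there is related work in both directions. Kameyama \cite{Ka} studied postcritically finite Julia sets as topological self-similar sets, and Nekrashevych \cite{N} described subhyperbolic Julia sets as limit spaces of contracting groups. These are finite descriptions of a different kind from Leinster's. On the other hand, Devaney, Moreno Rocha and Siegmund \cite{DMS} showed that many postcritically finite maps $z^n+\lambda/z^m$ have pairwise nonhomeomorphic gasket Julia sets. Further rigidity theorems for postcritically finite maps of this form are in \cite{GYZ}, and for abstract fractal necklaces in \cite{W}. Gasket Julia sets of more general maps are studied in \cite{HXY} and in the very recent preprint \cite{G}; see Remark \ref{rem:credit}.

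In this paper we settle Conjecture \ref{conj} in the negative, and we determine how large the postcritical set must be for it to fail. The material is arranged as follows.

In Section 2 we recall Leinster's definitions and prove a criterion for finite realizability. We also note that there are only countably many finitely realizable spaces.

In Section 3 we introduce \emph{$\omega$-necklaces}, a class of continua indexed by $0$--$1$ sequences $\omega$, and we show that $\omega$ is a topological invariant.

In Section 4 we prove that the conjecture holds whenever $P_f''=\emptyset$ (Theorem \ref{thm:pos}). This includes all hyperbolic and all postcritically finite maps.

In Section 5 we realize every $\omega$ by the Julia set of a semi-hyperbolic map. It follows that the conjecture can fail when $P_f''$ is a single point (Theorem \ref{thm:semi}).

In Section 6, which uses only Observation \ref{obs:count} from the earlier sections, we show that it fails for continuum many polynomials $z^2+c$ near each point of the boundary of the Mandelbrot set (Theorem \ref{thm:quad}).

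\section{Basic definitions and auxiliary results}

Standard facts on rational maps, such as Sullivan's theorem and the classification of Fatou components, are used as in \cite{M1}.

\subsection{Finite equational systems}\label{ss:eq}
The definitions below are those of \cite{L3}, restricted to the finite case. Let $\A$ be a category with finitely many objects and morphisms. For a functor $X:\A\to\mathbf{Set}$ we write $ux$ instead of $X(u)(x)$. The functor $X$ is \emph{nondegenerate} if the following hold.
\begin{itemize}
\item[(ND1)] If $u:a\to c$, $u':a'\to c$, $x\in X(a)$, $x'\in X(a')$ and $ux=u'x'$, then there are $s:e\to a$, $s':e\to a'$ and $y\in X(e)$ with $us=u's'$, $sy=x$ and $s'y=x'$.
\item[(ND2)] If $u,u':a\to c$, $x\in X(a)$ and $ux=u'x$, then there are $s:e\to a$ and $y\in X(e)$ with $us=u's$ and $sy=x$.
\end{itemize}
A functor $X:\A\to\mathbf{Top}$ is nondegenerate if its underlying set-valued functor is nondegenerate and all maps $X(u)$ are closed.

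A \emph{finite equational system} is a pair $(\A,M)$, where $M:\A^{\on{op}}\times\A\to\mathbf{Set}$ is a functor whose values are finite sets and each $M(b,-)$ is nondegenerate. For $X:\A\to\mathbf{Top}$ put
$$
(M\otimes X)(a):=\Big(\bigsqcup_{b}M(b,a)\times X(b)\Big)\Big/\sim,
$$
where $\sim$ is generated by $(mu,x)\sim(m,ux)$. The class of $(m,x)$ is denoted by $m\otimes x$. A \emph{universal solution} of $(\A,M)$ is a terminal object in the category of pairs $(X,\xi)$, where $X:\A\to\mathbf{Top}$ is nondegenerate and $\xi:X\to M\otimes X$ is a natural transformation. A space is \emph{finitely realizable} if it is homeomorphic to $X(a)$ for a universal solution $(X,\xi)$ of a finite equational system and some object $a$.

Up to isomorphism, there are countably many finite equational systems, and each has at most one universal solution. This gives the following (cf.\ \cite{L1}).

\begin{observation}\label{obs:count}
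Up to homeomorphism, there are only countably many finitely realizable spaces.
\end{observation}

We need one implication of Leinster's Precise Recognition Theorem.

\begin{theorem}[{\cite[Theorem 1.4]{L2}}, \cite{L3}]\label{thm:rec}
Let $(\A,M)$ be a finite equational system and let $X:\A\to\mathbf{Top}$ be a nondegenerate functor whose values are nonempty compact metric spaces. Let $\varepsilon:M\otimes X\to X$ be a natural isomorphism, and write $\varepsilon_m(x):=\varepsilon(m\otimes x)$. Assume that
$$
\on{diam}\,\varepsilon_{m_1}\circ\dots\circ\varepsilon_{m_k}(X(a_k))\to0\quad\text{as }k\to\infty,
$$
uniformly over all chains $m_i\in M(a_i,a_{i-1})$, $i=1,\dots,k$. Then $(X,\varepsilon^{-1})$ is a universal solution.
\end{theorem}

\subsection{A criterion for finite realizability}
The data in the next proposition are modelled on the bimodule and the digit tile of a contracting group \cite[Chapters 2 and 3]{N}. The point of the proposition is to turn them into an equational system.

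\begin{proposition}\label{prop:crit}
Let $G$ be a group of homeomorphisms of a metric space $Y$, and let $p$ be a continuous map from $Y$ onto a metric space whose fibres are the $G$-orbits. Let $\Phi=G\phi_1\cup\dots\cup G\phi_d$ be a family of continuous selfmaps of $Y$ with $\Phi G=\Phi$. Let $T\subset Y$ be nonempty and compact. Assume that
\begin{itemize}
\item[(i)] $T=\bigcup_{i}\phi_i(T)$, and the set $N:=\{g\in G:g(T)\cap T\neq\emptyset\}$ is finite;
\item[(ii)] if $\phi,\psi\in\Phi$ and $\phi(y)=\psi(y')$, then $y'=g(y)$ and $\phi=\psi\circ g$ for some $g\in G$;
\item[(iii)] $\on{diam}\psi_1\circ\dots\circ\psi_k(T)\to0$ as $k\to\infty$, uniformly over $\psi_1,\dots,\psi_k\in\Phi$.
\end{itemize}
Then $p(T)$ is finitely realizable.
\end{proposition}

\begin{proof}
By a \emph{cell} we mean a nonempty set of the form
$$
T\cap\bigcap_{g\in F}g(T)\cap\bigcap_{h\in H}\on{Fix}(h),\qquad F,H\subset G.
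$$
Nonemptiness forces $F,H\subset N$, so there are finitely many cells, and they are compact. If $a,b$ are cells and $g\in G$, then each of the sets $a\cap g(b)$ and $a\cap\on{Fix}(g)$ is a cell or is empty.

The objects of $\A$ are the cells and one more object $*$. The morphisms between cells $a$ and $b$ are the maps $a\to b$ which are restrictions of elements of $G$, necessarily of elements of $N$. The only morphism from or to $*$ is its identity. Thus $\A$ is finite. Put $X(a):=a$ for cells and $X(*):=p(T)$. For cells $a,b$ put
$$
M(b,a):=\{\phi|_b:\phi\in\Phi,\ \phi(b)\subset a\},\qquad M(b,*):=\{p|_b\},
$$
and let $M(*,-)$ be empty. The elements of $M(b,a)$ are regarded as maps $b\to a$, and morphisms act on them by composition. If $g\phi_i(b)\subset a$, then $g\in N$, so $M(b,a)$ is finite.

\emph{Nondegeneracy.} Both conditions are trivial at $*$. Let $u=g|_a:a\to c$ and $u'=g'|_{a'}:a'\to c$. Put $e:=a\cap g^{-1}g'(a')$, let $s:e\to a$ be the inclusion, and let $s':e\to a'$ be the restriction of $g'^{-1}g$. Then $us=u's'$. If $ux=u'x'$, then $x\in e$ and $s'x=x'$. If $um=u'm'$ with $m\in M(b,a)$ and $m'\in M(b,a')$, then $m(b)\subset e$, so $m$ defines an element of $M(b,e)$ which $s$ and $s'$ send to $m$ and $m'$. In both cases $e$ is nonempty, hence a cell. This proves (ND1) for $X$ and for $M(b,-)$. The same argument with $e:=a\cap\on{Fix}(g^{-1}g')$ proves (ND2). The maps $X(u)$ are closed by compactness.

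Define $\varepsilon:M\otimes X\to X$ by $\varepsilon(m\otimes y):=m(y)$. It is natural, and its components are continuous maps from compact spaces to metric spaces. We show that they are bijective.

\emph{Injectivity.} Let $m(y)=m'(y')$, where $m\in M(b,a)$ and $m'\in M(b',a)$. There is $g\in G$ with $y'=g(y)$ and $m=m'\circ g$ on the cell $e:=b\cap g^{-1}(b')$. For a cell $a$ this follows from (ii), and for $a=*$ from the assumption on $p$. Hence
$$
m\otimes y=m|_e\otimes y=(m'\circ g|_e)\otimes y=m'\otimes y'.
$$

\emph{Surjectivity.} This is clear at $*$. Let $z$ belong to a cell $a$. By (i), $z=\phi(y)$ for some $y\in T$ and $\phi\in\Phi$. Let $b$ be the smallest cell containing $y$. It suffices to show that $\phi(b)\subset a$.

Suppose that $z\in g(T)$. Then $z=g\phi_i(y')$ for some $i$ and $y'\in T$. By (ii), there is $k\in G$ with $y'=k(y)$ and $\phi=g\phi_ik$. Then $b\subset k^{-1}(T)$, and so $\phi(b)\subset g\phi_i(T)\subset g(T)$.

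Suppose that $z\in\on{Fix}(h)$. Then $\phi(y)=h\phi(y)$, so by (ii) there is $k\in G$ with $k(y)=y$ and $\phi=h\phi k$. Then $b\subset\on{Fix}(k)$, and so $\phi(b)\subset\on{Fix}(h)$.

Thus $\phi(b)\subset a$, and $\varepsilon$ is an isomorphism. The diameter condition of Theorem \ref{thm:rec} follows from (iii) and the uniform continuity of $p|_T$.
\end{proof}

\begin{remark}\label{rem:sphere}
The sphere is finitely realizable. Take $Y=\R^2$, $T=[0,1]^2$,
$$
G=\{y\mapsto\pm y+m:m\in\Z^2\},\qquad \Phi=\{y\mapsto(\pm y+m)/2:m\in\Z^2\},
$$
and $\phi_m(y)=(y+m)/2$ for $m\in\{0,1\}^2$. Condition (ii) holds with $g=\psi^{-1}\phi$, and $p(T)=\R^2/G$ is a sphere.
\end{remark}

\section{$\omega$-necklaces}

In this section $\omega=(\omega_1,\omega_2,\dots)\in\{0,1\}^\N$, and the index $j$ runs through $\Z/24\Z$.

\begin{definition}\label{def:neck}
A continuum $K$ is an \emph{$\omega$-necklace} if there are a continuous map $f:K\to K$, subcontinua $K_j$, and points $c_j,v^+,v^-\in K$ with the following properties.
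\begin{itemize}
\item[(N1)] $K=\bigcup_jK_j$, $K_{j-1}\cap K_j=\{c_j\}$, and $K_i\cap K_j=\emptyset$ if $i-j\notin\{0,1,-1\}$.
\item[(N2)] $f$ maps $K_j$ homeomorphically onto $K$, and $f(\{c_j,c_{j+1}\})=\{v^+,v^-\}$.
\item[(N3)] $v^+\in K_6$, $v^-\in K_{18}$, and $f^k(v^\pm)\in K_{2\omega_k}$ for $k\geq1$. None of these points belongs to $C:=\{c_j:j\in\Z/24\Z\}$.
\item[(N4)] Put $g_j:=(f|_{K_j})^{-1}$, and for a word $w=j_1\dots j_k$ put $g_w:=g_{j_1}\circ\dots\circ g_{j_k}$ and $K_w:=g_w(K)$. Then $\max_{|w|=k}\on{diam}K_w\to0$ as $k\to\infty$.
\end{itemize}
\end{definition}

We call $K_w$ a \emph{piece} of level $|w|$; the only piece of level $0$ is $K$. The \emph{children} of $K_w$ are the pieces $K_{wj}$, which are \emph{siblings} of one another. The \emph{junctions} of $K_w$ are the $24$ points $g_w(c_j)$, and its \emph{terminals} are the two points $g_w(v^\pm)$. The children form a cycle of length $24$, in which neighbours meet at a junction. The terminals lie in the opposite children $K_{w6}$ and $K_{w18}$, and in no other child. Accordingly, the junctions split into two \emph{sides} of $12$ points each, $g_w(\{c_7,\dots,c_{18}\})$ and $g_w(\{c_{19},\dots,c_{23},c_0,\dots,c_6\})$.

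\begin{observation}\label{obs:junc}
\begin{itemize}
\item[(a)] A piece of positive level meets its siblings exactly in its terminals. Each terminal is its only common point with one of its two neighbours.
\item[(b)] Every point is a junction of at most one piece, and $v^\pm$ are not junctions of any piece.
\end{itemize}
\end{observation}

\begin{proof}
Part (a) follows from (N1) and (N2). By (N2) and (N3), an orbit of $f$ visits $C$ at most once, and the orbits of $v^\pm$ never do. If $x$ is a junction of $K_w$, then its orbit visits $C$ at time $|w|$. Each earlier point of the orbit lies in exactly one $K_j$, so $x$ determines $w$.
\end{proof}

\begin{lemma}\label{lem:nocut}
For every $x\in K$, the set $K\setminus\{x\}$ is connected.
\end{lemma}

\begin{proof}
For $k\geq1$ let $A_k$ be the union of the pieces of level $k$ which do not contain $x$. These sets increase, and their union is $K\setminus\{x\}$ by (N4). We show by induction that they are connected.

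For a piece $P\ni x$, let $B_P$ be the union of the children of $P$ which do not contain $x$. It is a chain of $22$ or $23$ children, so it is connected, and it contains a terminal $y$ of $P$. In particular, $A_1=B_K$ is connected. If $P$ has level $k\geq1$, then $\{y\}=P\cap P'$ for a sibling $P'$. Since $y\neq x$, we get $x\notin P'$, and so $y\in A_k$. Thus $A_{k+1}$ is the union of $A_k$ and of connected sets $B_P$, each of which meets $A_k$.
\end{proof}

We say that two distinct points $x,y$ \emph{separate} a set $P$ if $P\setminus\{x,y\}$ is disconnected.

\begin{lemma}\label{lem:pairs}
If $x,y$ separate $K$, then they are junctions of the same piece $P$. If $P\neq K$, then they belong to the same side of $P$.
\end{lemma}

\begin{proof}
Every piece is homeomorphic to $K$. By Lemma \ref{lem:nocut}, a piece separated by $x,y$ therefore contains both points. By (N4), there is a finite chain $K=P_0\supset P_1\supset\dots\supset P_m=:P$ of pieces separated by $x,y$, each a child of the previous one, such that no child of $P$ is separated by $x,y$.

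The children of $P$ with $x,y$ removed are $24$ connected sets. Two consecutive ones meet unless their common junction is $x$ or $y$. Their union is disconnected, so both $x$ and $y$ are junctions of $P$.

Suppose that $m\geq1$ and that $x,y$ belong to different sides. Then $P\setminus\{x,y\}$ is the union of two connected sets, each containing a terminal of $P$. By Observation \ref{obs:junc}(a), the union of the other $23$ children of $P_{m-1}$ is a connected set which contains both terminals of $P$ and misses $x$ and $y$. Hence $P_{m-1}\setminus\{x,y\}$ is connected, a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigid}
If an $\omega$-necklace is homeomorphic to an $\omega'$-necklace, then $\omega=\omega'$.
\end{theorem}

\begin{proof}
Any two points of $C$ separate $K$, by (N1). Conversely, let $D\subset K$ be a set of $24$ points, any two of which separate $K$. By Lemma \ref{lem:pairs} and Observation \ref{obs:junc}(b), all points of $D$ are junctions of one piece $P$. If $P\neq K$, then they lie on one side of $P$, which has only $12$ points. So $D=C$. Thus the topology of $K$ determines $C$.

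By the same two results, $v^+,v^-$ do not separate $K$. Hence the sets $K_j\setminus C$ are connected. They are the components of $K\setminus C$, and their closures are the sets $K_j$.

Now let $h:K\to K'$ be a homeomorphism onto an $\omega'$-necklace. By the above, $h(C)=C'$, and $h$ maps the children of $K$ onto the children of $K'$, preserving their distances in the cycle. If $h(K_j)=K'_{i}$, then the same applies to the homeomorphism $(g'_{i})^{-1}\circ h\circ g_j$. By induction, $h$ maps pieces onto pieces of the same level and children onto children, preserving distances between siblings. By Observation \ref{obs:junc}(a), it also maps terminals to terminals for pieces of positive level.

Take any $x\in C$ and any piece $P_1\ni x$ of level $1$. For $k\geq1$ let $P_{k+1}$ be the child of $P_k$ containing $x$, which is unique by (N3). Since $f(x)\in\{v^+,v^-\}$, the piece $P_{k+2}$ is the child of $P_{k+1}$ with index $2\omega_k$. The children containing the terminals of $P_{k+1}$ have indices $6$ and $18$. So the distance in the cycle from $P_{k+2}$ to the nearer of them is $6-2\omega_k$. For $h(x)$ and $h(P_1)$ the same procedure gives $6-2\omega_k'$. Hence $\omega_k=\omega_k'$ for all $k$.
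\end{proof}

\section{Julia sets of geometrically finite maps as finitely realizable spaces}

We begin with the positive result.

\begin{theorem}\label{thm:pos}
If $f$ is a geometrically finite rational map, then $J(f)$ is finitely realizable.
\end{theorem}

A geometrically finite map without parabolic cycles is subhyperbolic. By a theorem of Cui and Tan \cite[Theorems 1.3 and 1.4]{CT}, the Julia set of a geometrically finite map with parabolic cycles is homeomorphic to the Julia set of a subhyperbolic map. In view of Remark \ref{rem:sphere}, Theorem \ref{thm:pos} follows from Proposition \ref{prop:crit} and the next statement. Its proof uses the orbifold metric of Douady and Hubbard, as presented in \cite[\S19]{M1}.

\begin{proposition}
Let $f$ be subhyperbolic with $J:=J(f)\neq\hC$. Then there are data satisfying the assumptions of Proposition \ref{prop:crit} for which $p(T)=J$.
\end{proposition}

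\begin{proof}
Every orbit in the Fatou set converges to an attracting cycle. Let $Z$ be the closure of the union of the forward orbits of three distinct points of the Fatou set and of all critical points in the Fatou set. Then $Z$ is a countable compact subset of the Fatou set, it contains all attracting cycles, and $f(Z)\subset Z$. So $U:=\hC\setminus Z$ is a hyperbolic domain with $J\subset U$ and $f^{-1}(U)\subset U$.

For $x\in U$ let $\nu(x)$ be the least common multiple of the local degrees $\deg_yf^k$, where $k\geq0$ and $f^k(y)=x$. The critical points in $U$ lie in $J$, so they have finite orbits and are not periodic. Hence $\nu$ is finite, $\nu=1$ off a finite set, and
\begin{equation}\label{eq:div}
\nu(y)\deg_yf\ \text{ divides }\ \nu(f(y))\qquad\text{for }y\in f^{-1}(U).
\end{equation}
Let $p:\D\to U$ be the universal covering of the orbifold $(U,\nu)$; see \cite[Appendix E]{M1}. Its local degree at $y$ is $\nu(p(y))$, and its fibres are the orbits of a discrete group $G$ of conformal automorphisms of $\D$. Let $Y:=\D$ with the hyperbolic metric, and put
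$$
\Phi:=\{\phi:\D\to\D\text{ holomorphic}:f\circ p\circ\phi=p\}.
$$
Clearly $G\Phi G=\Phi$.

\smallskip
\noindent\textbf{Claim.} If $f(p(z))=p(y)$, then $\phi(y)=z$ for some $\phi\in\Phi$. If also $\psi\in\Phi$ and $\psi(y)=z$, then $\phi=\psi\circ g$ for some $g\in G$ fixing $y$.
\smallskip

Let $x:=p(y)$ and $\nu:=\nu(x)$. Take a small round disc $\Delta\subset U$ centred at $x$ which contains no other point of weight greater than $1$. In suitable coordinates, $p$ has the form $u\mapsto u^\nu$ on each component of $p^{-1}(\Delta)$. Likewise $f\circ p$ has the form $w\mapsto w^k$ on each component of $(f\circ p)^{-1}(\Delta)$, and $k$ divides $\nu$ by \eqref{eq:div}. The local holomorphic solutions of $w^k=u^\nu$ are
$$
w=\lambda u^{\nu/k},\qquad\lambda^k=1,
$$
and each of them is defined on the whole $u$-disc. So the germs of solutions of $f\circ p\circ\phi=p$ form a covering space of $\D$, and every germ extends to an element of $\Phi$. The stabilizer of $y$ in $G$ acts on the $u$-disc by all rotations of order dividing $\nu$, so it permutes the above $k$ solutions transitively. This proves the Claim.

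If $\phi(y)=\psi(y')$, then $p(y)=p(y')$, so $y'=g_0(y)$ for some $g_0\in G$. The Claim applied to $\phi$ and $\psi\circ g_0$ gives (ii).

Fix $o\in\D$ with $p(o)\in J$ and $\nu(p(o))=1$, and let $d:=\deg f$. By the Claim, there are $\phi_1,\dots,\phi_d\in\Phi$ such that the points $p(\phi_i(o))$ are the $d$ preimages of $p(o)$. The stabilizer of $o$ is trivial, so $\phi\in\Phi$ is determined by $\phi(o)$. Hence $\Phi=\bigcup_iG\phi_i$.

No $\phi\in\Phi$ is surjective. Otherwise $f(U)=U$, so $f^{-1}(Z)\subset Z$. This is impossible, since $Z$ contains a nonexceptional point, whose preimages accumulate on $J$. By the Schwarz--Pick lemma, the hyperbolic derivatives satisfy
$$
\theta(y):=\max_{\phi\in\Phi}\|\phi'(y)\|=\max_{1\leq i\leq d}\|\phi_i'(y)\|<1.
$$
The function $\theta$ is continuous and $G$-invariant, so it is a continuous function of $p(y)$.

Let $D\subset\D$ be a closed hyperbolic disc. The compact set $p(D)$ misses the attracting cycles, so the sets $f^{-k}(p(D))$ accumulate only on $J$. Therefore
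$$
E:=J\cup\bigcup_{k\geq0}f^{-k}(p(D))
$$
is a compact subset of $U$, and $\theta\leq\theta_D<1$ on $p^{-1}(E)$ for some constant $\theta_D$. The set $p^{-1}(E)$ contains $D$ and is invariant under $\Phi$. Since $D$ is convex, we obtain:
\begin{equation}\label{eq:contr}
\text{every composition of $k$ maps from $\Phi$ is $\theta_D^k$-Lipschitz on $D$.}
\end{equation}

Apply \eqref{eq:contr} to a disc containing $o,\phi_1(o),\dots,\phi_d(o)$. It shows that $\phi_{i_1}\circ\dots\circ\phi_{i_k}(o)$ converges as $k\to\infty$, uniformly in $(i_k)\in\{1,\dots,d\}^\N$. The set $T$ of these limits is compact, and $T=\bigcup_i\phi_i(T)$. Since $G$ is discrete, (i) holds. Applying \eqref{eq:contr} to a disc containing $T$, we get (iii).

Finally, $p(T)\subset J$ because $p(o)\in J$. By the Claim, $f^{-1}(p(y))=\{p(\phi_i(y)):1\leq i\leq d\}$ for every $y$, so $f^{-1}(p(T))\subset p(T)$. Backward orbits of points of $J$ are dense in $J$, hence $p(T)=J$.
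\end{proof}

\section{Julia sets of semi-hyperbolic maps which are not finitely realizable}

The next theorem shows that the assumption $P_f''=\emptyset$ in Theorem \ref{thm:pos} cannot be relaxed by even one point.

\begin{theorem}\label{thm:semi}
There are continuum many semi-hyperbolic rational maps $f$ of degree $24$ such that
\begin{itemize}
\item[(a)] $P_f'$ is a convergent sequence together with its limit, so that $P_f''$ is a single point;
\item[(b)] $J(f)$ is connected and locally connected;
\item[(c)] $J(f)$ is not finitely realizable.
\end{itemize}
\end{theorem}

We deduce it from a more precise statement about the maps
$$
F_t(z):=z^{12}-\frac{t^2}{4z^{12}},\qquad t\in\C\setminus\{0\}.
$$
Let $\sigma$ denote the shift on $\{0,1\}^\N$.

\begin{theorem}\label{thm:real}
For every $\omega\in\{0,1\}^\N$ there is $t$ such that $F_t$ is semi-hyperbolic, $J(F_t)$ is a locally connected $\omega$-necklace, and $P_{F_t}$ is the union of a finite set and a homeomorphic copy of $\overline{\{\sigma^k\omega:k\geq0\}}$.
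\end{theorem}

To obtain Theorem \ref{thm:semi}, consider the sequences $\omega$ with infinitely many $1$'s in which the gaps between consecutive $1$'s tend to infinity. There are continuum many of them. The accumulation points of the shift orbit of such a sequence are $0^k10^\infty$, $k\geq0$, and $0^\infty$. Thus the maps given by Theorem \ref{thm:real} satisfy (a) and (b). By Theorem \ref{thm:rigid} their Julia sets are pairwise nonhomeomorphic. By Observation \ref{obs:count}, all but countably many of them satisfy (c).

\begin{remark}\label{rem:credit}
The idea of recognizing the critical points of a gasket Julia set by their separation properties, which underlies Section 3, is due to \cite{DMS}; see also \cite{W}. The postcritically finite maps considered in \cite{DMS} form a countable family and satisfy Conjecture \ref{conj} by Theorem \ref{thm:pos}. The preprint \cite{G} contains a classification theorem for gasket Julia sets. We have not checked whether it covers the maps of Theorem \ref{thm:real}, and we claim no priority for the fact that their Julia sets are distinct. None of these results is used in our proofs.
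\end{remark}

We use two known facts about a semi-hyperbolic map $f$. The first goes back to \cite{Ma,CJY}, and both can be found in \cite{Mih}.
\begin{itemize}
\item[(S1)] There are $r>0$ and $\epsilon_k\to0$ such that, for every $x\in J(f)$, all components of $f^{-k}(B(x,r))$ have spherical diameter at most $\epsilon_k$.
\item[(S2)] If $J(f)$ is connected, then it is locally connected.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We have $F_t(z)=R_t(z^{12})$, where $R_t(\zeta):=\zeta-t^2/(4\zeta)$. The map $R_t$ has critical points $\pm it/2$ and critical values $\pm it$. So the critical points of $F_t$ are $0$ and $\infty$, both mapped to $\infty$, and the $24$ solutions of $z^{12}=\pm it/2$, mapped to $\pm it$.

\smallskip
\emph{Step 1. Choice of the parameter.} Put
$$
S:=\{z\in\C\setminus\{0\}:|\arg z|\leq\pi/5\},\qquad Q:=\{z\in S:1/2\leq|z|\leq2\}.
$$
Let $t,w\in S$. Then $w^2+t^2$ lies in the convex sector $|\arg z|\leq2\pi/5$, so its principal square root $s$ lies in $S$. The point $\zeta:=(w+s)/2$ belongs to $S$ and satisfies $R_t(\zeta)=w$. We have $\on{Re}(w\bar s)>0$, so $|w+s|$ exceeds both $|w|$ and $|w-s|$. Since $|w+s||w-s|=|t|^2$, we get
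\begin{equation}\label{eq:zeta}
\tfrac12\max\{|w|,|t|\}<|\zeta|\leq|w|+\tfrac12|t|.
\end{equation}
Using the principal root, define two branches of $F_t^{-1}$ on $S$ by
$$
\psi_0(w):=\zeta^{1/12},\qquad\psi_1(w):=e^{\pi i/6}\zeta^{1/12}.
$$
Their arguments lie in $[-\pi/60,\pi/60]$ and $[9\pi/60,11\pi/60]$, respectively. If $t,w\in Q$, their moduli lie in $[4^{-1/12},3^{1/12}]$ by \eqref{eq:zeta}. So for $t\in Q$ the maps $\psi_0,\psi_1$ are injective, have disjoint ranges, and send $Q$ into a compact subset of $\on{Int}Q$ which does not depend on $t$. Consequently they contract the hyperbolic metric of $\on{Int}Q$ by a factor independent of $t$. Thus for $\tau\in\{0,1\}^\N$ the sets $\psi_{\tau_1}\circ\dots\circ\psi_{\tau_k}(Q)$ shrink to a point $z_t(\tau)$, uniformly in $t$ and $\tau$. The point $z_t(\tau)$ is continuous in $(t,\tau)$ and injective in $\tau$, and $F_t(z_t(\tau))=z_t(\sigma\tau)$.

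By Brouwer's theorem there is $t\in Q$ with $t=z_t(0\omega)$, where $0\omega=(0,\omega_1,\omega_2,\dots)$. Fix this $t$, and write $f:=F_t$, $J:=J(f)$ and $v^\pm:=\pm it$. Since $f(iz)=f(z)$, we have
\begin{equation}\label{eq:orbit}
v^\pm\in\pm i\,\psi_0(S),\qquad f^k(v^\pm)=z_t(\sigma^{k-1}\omega)\in\psi_{\omega_k}(S)\quad\text{for }k\geq1.
\end{equation}
This gives the required description of $P_f$. By \eqref{eq:zeta}, every $z\in P_f\cap\C$ satisfies $|z|^{12}>|t|/2$. Hence $P_f$ contains no critical point other than $\infty$.

\smallskip
\emph{Step 2. An arc through the critical values.} Let $\mB$ be the basin of $\infty$. If $|z|\geq2$, then $|f(z)|\geq|z|^{12}-1>2|z|$, so $z\in\mB$. For $l\in\{0,1\}$, the curve $\psi_l([2,\infty))$ lies in $\mB\cap S\cap\{|z|>1\}$, starts in $Q$ and tends to $\infty$. Follow it until it meets the circle $|z|=2$, and then follow this circle inside $S$ to the point $2$. Reversing the direction, we get a path $\gamma_l$ in $Q\cap\mB$ from $2$ to $\psi_l(2)$.

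Let $\tau:=0\omega$. Concatenate the half-line from $\infty$ to $2$ with the paths
$$
\gamma_{\tau_1},\quad\psi_{\tau_1}(\gamma_{\tau_2}),\quad\psi_{\tau_1}\circ\psi_{\tau_2}(\gamma_{\tau_3}),\quad\dots
$$
The result is a path from $\infty$ to $t$ which, apart from its ends, lies in $S\cap\mB$. The orbit of $t$ is bounded, so $t\in\partial\mB=J$. The image of the path contains an arc $\gamma$ from $\infty$ to $t$. The sectors $S$, $iS$, $-iS$ are pairwise disjoint, and $\mB$ and $J$ are invariant under multiplication by $i$. Therefore $\Gamma:=i\gamma\cup(-i\gamma)$ is an arc from $v^+$ through $\infty$ to $v^-$, and
$$
\Gamma\cap S=\emptyset,\qquad\Gamma\cap J=\{v^+,v^-\}.
$$

\smallskip
\emph{Step 3. The Julia set is a locally connected continuum.} The only critical points in the Fatou set are $0$ and $\infty$. So there are no parabolic cycles and no attracting cycles other than $\infty$. By Step 1, $f$ is semi-hyperbolic. The boundary of a rotation domain would be contained in $P_f$, which is totally disconnected, so there are no rotation domains. Thus the Fatou set is $\mB$.

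The basin $\mB$ is the increasing union of the sets $f^{-k}(D)$, where $D:=\{z\in\hC:|z|>2\}$, and it contains only one critical value of $f$. If a simply connected hyperbolic domain contains at most one critical value, then the components of its preimage are simply connected. By induction, all components of $f^{-k}(D)$ are simply connected, and hence so are all components of $\mB$. It follows that $J$ is connected. By (S2), it is locally connected.

\smallskip
\emph{Step 4. The necklace structure.} The arc $\Gamma$ joins the two critical values of the degree two map $R_t$. So $R_t^{-1}(\Gamma)$ is a Jordan curve, and $R_t$ maps both of its complementary discs homeomorphically onto $\hC\setminus\Gamma$. This curve consists of two arcs from $0$ to $\infty$, one through $it/2$ and one through $-it/2$.

Hence $f^{-1}(\Gamma)$ consists of $24$ arcs from $0$ to $\infty$, disjoint except for their ends. Each of them meets $J$ in exactly one point. These points are critical, and $f$ sends them alternately to $v^+$ and $v^-$. The arcs divide the sphere into $24$ Jordan domains, each mapped homeomorphically onto $\hC\setminus\Gamma$. Number these domains counterclockwise as $L_j$, $j\in\Z/24\Z$. Then $e^{\pi i/6}L_j=L_{j+2}$. The connected set $\psi_0(S)$ misses $f^{-1}(\Gamma)$, so we may assume that $\psi_0(S)\subset L_0$.

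Put $K_j:=J\cap\overline{L_j}$, and let $c_j$ be the point of $J$ on the arc between $L_{j-1}$ and $L_j$. Then $f:K_j\to J$ is a continuous bijection, hence a homeomorphism, and (N1) and (N2) hold. By \eqref{eq:orbit}, we have $v^+\in L_6$, $v^-\in L_{18}$ and $f^k(v^\pm)\in L_{2\omega_k}$. This is (N3).

Being a locally connected continuum, $J$ is the union of finitely many continua $C_1,\dots,C_n$ of diameter less than the constant $r$ from (S1). If $|w|=k$, then $g_w(C_l)$ is a connected subset of $f^{-k}(C_l)$, so its diameter is at most $\epsilon_k$. The connected set $g_w(J)$ is the union of these $n$ sets, so its diameter is at most $n\epsilon_k$. This is (N4).
\end{proof}

\section{Quadratic Julia sets which are not finitely realizable}

Let $f_c(z):=z^2+c$ and $J_c:=J(f_c)$, and let $\mM$ be the Mandelbrot set.

\begin{theorem}\label{thm:quad}
Let $O\subset\C$ be an open set which meets $\partial\mM$. Then $O\cap\mM$ contains continuum many parameters $c$ whose Julia sets $J_c$ are pairwise nonhomeomorphic and not finitely realizable.
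\end{theorem}

The parameters come from the cascade of satellite bifurcations which Douady and Hubbard used to produce Julia sets that are not locally connected; see \cite{So}. Our task is to control all orders of cut points in the limit. The tools are classical, and the existence of uncountably many homeomorphism types of quadratic Julia sets may be known to specialists, although we know of no reference.

For $c\in\mM$, each repelling or parabolic periodic point of $f_c$ is the landing point of finitely many external rays, at least one, and these rays are periodic. The \emph{portrait} of a cycle is the collection of the sets of angles of the rays landing at its points. Its \emph{valence} is the number of rays landing at each point. Facts (W1)--(W3) belong to the theory of Douady and Hubbard; for (W1) and (W2) see \cite[Theorems 1.1 and 1.2, \S\S3, 4, 6]{M2}.

\begin{itemize}
\item[(W1)] To each portrait $\mP$ of valence $q\geq2$ there corresponds an open set $W\subset\C$, called a \emph{wake of valence $q$}. It is bounded by two parameter rays and their common landing point, the \emph{root} of $W$. The angles of the parameter rays in $\overline W$ fill an arc of $\R/\Z$ of length at most $1/q$. The map $f_c$ has a repelling cycle with portrait $\mP$ if and only if $c\in W$. It has a parabolic cycle with portrait $\mP$ if and only if $c$ is the root of $W$.
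\item[(W2)] If $H$ is a hyperbolic component of period $m$, the multiplier extends to a homeomorphism $\mu_H:\overline H\to\overline\D$. If $m\geq2$, the point $\mu_H^{-1}(1)$, called the root of $H$, is the root of a wake. For $q\geq2$, the point $\mu_H^{-1}(e^{2\pi i/q})$ is the root of a hyperbolic component $H'$ of period $mq$, and also the root of a wake of valence $q$ which contains $H'$.
\item[(W3)] Roots of hyperbolic components of period at least $2$ are dense in $\partial\mM$. If $f_c$ has a nonrepelling cycle in $\C$, then $c$ lies in the closure of a hyperbolic component.
\end{itemize}

Note that $\partial W\cap\mM$ consists of the root of $W$ alone. Different wakes have different roots, because $f_c$ has at most one nonrepelling cycle in $\C$. We also need two facts about landing rays.

\begin{itemize}
\item[(R1)] Let $K\subset\C$ be a nondegenerate continuum with connected complement, $z\in K$ and $q\geq2$. Then $K\setminus\{z\}$ has exactly $q$ components if and only if exactly $q$ external rays land at $z$ \cite[\S6.1, Theorem 6.6]{Mc}.
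\item[(R2)] If $c\in\mM$ and $z\in J_c$ has an infinite forward orbit, then at most $4$ rays land at $z$. This is the quadratic case of a theorem of Kiwi \cite{Ki}, which extends Thurston's theorem on wandering triangles.
\end{itemize}

\begin{lemma}\label{lem:val}
For every hyperbolic component $H$, the valences of the wakes meeting $H$ are bounded.
\end{lemma}

\begin{proof}
Let $W$ be a wake of valence $q$ which meets $H$. Since $H$ is connected and misses $\partial W$, we have $H\subset W$. No two rays land together for $f_0$, so $0\notin W$, and the period of $H$ is at least $2$. The root $r$ of $H$ is the root of a wake $W_H$, whose boundary rays have angles at some distance $\delta>0$. Since $r\in\overline W\cap\mM$, either $W=W_H$ or $r\in W$. In both cases the two boundary rays of $W_H$ lie in $\overline W$. By (W1), $q\leq1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
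By (W3), there is a hyperbolic component $H_0$ of period at least $2$ with root $r_0\in O$. Choose $\epsilon>0$ such that the closed disc of radius $\epsilon$ about $r_0$ lies in $O$. By Lemma \ref{lem:val}, there is $N\geq4$ such that no wake of valence greater than $N$ meets $H_0$.

We choose odd numbers $N<q_1<q_2<\dots$ recursively. Given $H_{k-1}$ with root $r_{k-1}$, put
$$
r_k:=\mu_{H_{k-1}}^{-1}(e^{2\pi i/q_k}),
$$
where $q_k$ is so large that $|r_k-r_{k-1}|<2^{-k}\epsilon$. Let $H_k$ and $W_k$ be the hyperbolic component and the wake of valence $q_k$ with root $r_k$, given by (W2). At each step all sufficiently large odd numbers are admissible, so there are continuum many possible sets $\{q_k:k\geq1\}$. Put $c:=\lim r_k\in O\cap\mM$. We will show that
\begin{equation}\label{eq:inv}
\{q>N:\ q\text{ is odd and }J_c\setminus\{z\}\text{ has exactly $q$ components for some }z\in J_c\}=\{q_k:k\geq1\}.
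\end{equation}
The left side depends only on the topology of $J_c$. So \eqref{eq:inv} yields continuum many pairwise nonhomeomorphic Julia sets, and the theorem follows from Observation \ref{obs:count}.

\smallskip
\emph{Step 1. The wakes of valence greater than $N$ which contain $c$ are exactly the $W_k$.} The set
$$
L:=H_0\cup\{r_1\}\cup H_1\cup\{r_2\}\cup H_2\cup\dots
$$
is a connected subset of $\mM$, and $c\in\overline L$. The points $r_k$ are distinct, since their parabolic cycles have distinct periods.

Let $W$ be a wake of valence greater than $N$ which is none of the $W_k$. Its root is not in $L$, so $L$ misses $\partial W$. Since $H_0$ misses $W$, the whole of $L$ misses $W$. As $W$ is open, $c\notin W$.

Next, $L\setminus\{r_k\}$ is the union of the connected sets
$$
L_k^-:=H_0\cup\{r_1\}\cup\dots\cup H_{k-1},\qquad L_k^+:=H_k\cup\{r_{k+1}\}\cup H_{k+1}\cup\dots,
$$
and both miss $\partial W_k$. Since $H_k\subset W_k$ and $H_0\cap W_k=\emptyset$, we get $L_k^+\subset W_k$ and $L_k^-\cap\overline{W_k}=\emptyset$. Hence $c\in\overline{W_k}$ for every $k$. Moreover $r_k\in L_{k+1}^-$, so $r_k\notin\overline{W_{k+1}}$, and therefore $c\neq r_k$. Since $c\in\mM$, we conclude that $c\in W_k$.

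\smallskip
\emph{Step 2. All cycles of $f_c$ in $\C$ are repelling.} Otherwise $c\in\overline H$ for some hyperbolic component $H$, by (W3). Then $H$ meets every $W_k$, which contradicts Lemma \ref{lem:val}. It follows that $f_c$ has no bounded Fatou components. So $J_c$ is a continuum with connected complement, and (R1) applies to it.

\smallskip
\emph{Step 3. Proof of \eqref{eq:inv}.} By Step 1 and (W1), for every $k$ there is a periodic point at which exactly $q_k$ rays land. By (R1), $q_k$ belongs to the left side of \eqref{eq:inv}.

Conversely, let $q>N$ be odd and let $J_c\setminus\{z\}$ have exactly $q$ components. By (R1), exactly $q$ rays land at $z$. By (R2), the orbit of $z$ ends in a cycle, which is repelling by Step 2. The number of rays landing at a point equals the number landing at its image, except at the critical point, where it is twice that number. Since $q$ is odd, the cycle has valence $q$. By (W1), $c$ lies in a wake of valence $q$. By Step 1, $q=q_k$ for some $k$.
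\end{proof}

The roots of hyperbolic components are geometrically finite parameters. So by Theorems \ref{thm:pos} and \ref{thm:quad}, every point of $\partial\mM$ is approached both by parameters which satisfy Conjecture \ref{conj} and by parameters which violate it.

Our negative results rest on counting. They apply to all but countably many members of each family, but they do not single out any particular member. If $\omega$ is eventually periodic, then the map from Theorem \ref{thm:real} is postcritically finite, so its Julia set is finitely realizable. We do not decide any other individual case.

\begin{problem}
For which $\omega\in\{0,1\}^\N$ is there a finitely realizable $\omega$-necklace? Is there one for every computable $\omega$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CJY} L. Carleson, P. W. Jones, J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. 25 (1994), 1--30.

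\bibitem{CT} G. Cui, L. Tan, \emph{Hyperbolic-parabolic deformations of rational maps}, Sci. China Math. 61 (2018), 2157--2220; arXiv:1501.01385.

\bibitem{DMS} R. L. Devaney, M. Moreno Rocha, S. Siegmund, \emph{Rational maps with generalized Sierpinski gasket Julia sets}, Topology Appl. 154 (2007), 11--27.

\bibitem{GYZ} Y. Gao, L. Yang, J. Zeng, \emph{Rigidity of McMullen Julia sets}, arXiv:2606.24520.

\bibitem{HXY} X. He, Y. Xiao, F. Yang, \emph{Rational maps whose Julia sets are generalized Sierpi\'nski gaskets}, arXiv:2503.18264.

\bibitem{Hu} J. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{Ka} A. Kameyama, \emph{Julia sets of postcritically finite rational maps and topological self-similar sets}, Nonlinearity 13 (2000), 165--188.

\bibitem{Ki} J. Kiwi, \emph{Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002), 1473--1485.

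\bibitem{L1} T. Leinster, \emph{General self-similarity: an overview}, arXiv:math/0411343.

\bibitem{L2} T. Leinster, \emph{A general theory of self-similarity II: recognition}, arXiv:math/0411345.

\bibitem{L3} T. Leinster, \emph{A general theory of self-similarity}, Adv. Math. 226 (2011), 2935--3017; arXiv:1010.4474.

\bibitem{Ma} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem{Mc} C. T. McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Stud. 135, Princeton University Press, 1994.

\bibitem{Mih} N. Mihalache, \emph{Julia and John revisited}, Fund. Math. 215 (2011), 67--86; arXiv:0803.3889.

\bibitem{M1} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem{M2} J. Milnor, \emph{Periodic orbits, externals rays and the Mandelbrot set: an expository account}, Ast\'erisque 261 (2000), 277--333.

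\bibitem{N} V. Nekrashevych, \emph{Self-Similar Groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{So} D. E. K. S{\o}rensen, \emph{Infinitely renormalizable quadratic polynomials, with non-locally connected Julia set}, J. Geom. Anal. 10 (2000), 169--206.

\bibitem{W} F. Wen, \emph{Topological rigidity of good fractal necklaces}, arXiv:2105.01318.

\bibitem{G} \emph{Rational maps with generalized Sierpi\'nski gasket Julia sets: the general case}, preprint, arXiv:2612.48101.

\end{thebibliography}

\end{document}
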